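\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{A short proof of the extremal bound\\ for rooted $K_5$ minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dvořák proved that a 5-connected graph with $n$ vertices and at least $4n-10$ edges has a $K_5$ minor rooted at
any five prescribed vertices. We give a short proof that uses no outside result other than Menger's theorem.
It also shows that the edge bound only needs to hold in some subgraph with at least five vertices.
\end{abstract}

\section{Introduction}

Much of what is known about small cases of Hadwiger's conjecture rests on bounds for the number of edges
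in graphs without a given minor, going back to Mader~\cite{mader68}. To combine minors found on the two sides of a cut,
one also has to control where they meet the cut. This leads to rooted minors, which are used for example
in the proof of the $K_6$ case by Robertson, Seymour, and Thomas~\cite{rst}.

All graphs in this paper are finite and simple. A \emph{5-rooted graph} is a graph $G$ with a set $X$ of five
distinguished vertices, the \emph{roots}. A \emph{rooted $K_5$ minor} of $G$ consists of five disjoint
sets of vertices, the \emph{branch sets}, such that each of them contains one root and induces a connected subgraph,
and every two of them are joined by an edge.

Wollan~\cite{wollan} showed that, under the natural connectivity assumption, a linear number of edges forces any fixed rooted minor.
For $K_4$, the exact bound follows from structural results of Robertson, Seymour, and Thomas~\cite{rst}
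and of Fabila-Monroy and Wood~\cite{fmw}. For five roots, Du, Li, and Yu~\cite{dly} gave a bound for rooted cycles,
and Dvořák~\cite{dvorak} then found the exact bound for the clique.

\begin{theorem}[Dvořák~\cite{dvorak}]\label{thm-main}
Every 5-connected 5-rooted graph with $n$ vertices and at least $4n-10$ edges has a rooted $K_5$ minor.
\end{theorem}

As shown in~\cite{dvorak}, the bound is tight. Take a 5-connected plane graph in which one face is a quadrilateral
and the others are triangles, add a universal vertex, and let the roots be this vertex and the vertices of the quadrilateral.
This graph has $4n-11$ edges and no rooted $K_5$ minor.

The proof in~\cite{dvorak} is long. It starts from the structure theorem for rooted $K_4$ minors, treats all graphs on the five roots simultaneously,
excludes many kinds of small separations one after another, and ends with an analysis of vertices of degree
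at most eight and of small graphs. Its results have since been used to bound the density and the chromatic number of graphs that exclude
$K_7$ with one or two edges deleted as a minor~\cite{dnr,cdty,ks,erginsoy}. These papers take them as an input,
and we are not aware of another proof of Theorem~\ref{thm-main}.

We prove Theorem~\ref{thm-main} by a different induction, in which the only rooted minor ever considered is $K_5$
and no structure theorem is needed.

\subsection{AI usage declaration}

The proof and the text of this paper were produced by an AI system.

\section{Generalization and proof ideas}

For a set $Y$ of vertices of a graph $G$, the \emph{boundary} $N(Y)$ is the set of vertices outside $Y$ with a neighbor in $Y$,
and $N[Y]=Y\cup N(Y)$. An edge \emph{meets} $Y$ if it has at least one end in $Y$.
A set $B\subseteq V(G)$ is \emph{dense} if $|B|\ge 5$ and $G[B]$ has at least $4|B|-10$ edges.
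In a 5-rooted graph, a set is \emph{root-free} if it is disjoint from $X$, and a vertex $v$ is \emph{anchored}
if every root-free set $Y$ containing $v$ satisfies $|N(Y)|\ge 5$. In particular, the roots are anchored.
We prove the following statement.

\begin{theorem}\label{thm-anchored}
If a 5-rooted graph contains a dense set of anchored vertices, then it has a rooted $K_5$ minor.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $Y$ be a non-empty root-free set. If $|N(Y)|\le 4$, then $N(Y)$ separates $Y$ from a root, which is impossible in a 5-connected graph.
Hence all vertices are anchored, and Theorem~\ref{thm-anchored} applies to the set of all vertices.
\end{proof}

The same argument shows that a 5-connected graph only needs to contain \emph{some} dense set.

The outer frame of our proof is that of Mader~\cite{mader68}, which is also used in~\cite{dvorak}.
Contracting an edge that lies in at most three triangles preserves the edge bound, and if a vertex of small degree is incident with no such edge,
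then its neighborhood contains the minor. The difficulty is that a contraction can create a cut of size four.
Dvořák, following the method of Thomas and Wollan~\cite{tw,wollan}, allows such cuts when they cut off a sparse part,
and most of his proof goes into maintaining this condition.

Theorem~\ref{thm-anchored} instead lets us stop counting a vertex while keeping it in the graph.
Removing a vertex of degree at most four from the dense set is thus free, and cannot harm connectivity.
More generally, in a minimal counterexample $G$ with a dense set $B$, every non-empty set $U\subseteq B$ with $|B\setminus U|\ge 5$ meets more than $4|U|$ edges of $G[B]$.
In Section~\ref{sec-conn} we show that $B=V(G)$. In Section~\ref{sec-deg} we show that the cuts
which obstruct contractions force a root-free set $U$ that meets at most $4|U|$ edges, a contradiction.

Both steps compare two crossing cuts, by the technique of fragments and atoms due to Mader~\cite{mader88}.
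The closest use of this technique that we know of is by Erginsoy~\cite{erginsoy}, who combines it with a degree count inside an atom
to find a different 5-rooted minor; his argument relies on the results of~\cite{dvorak}.
Fragments with at least two vertices are also used in the study of quasi 5-contractible edges, see for example~\cite{kou}.
The removal of the vertices outside $B$ is similar in spirit to the reduction lemma for element-connectivity~\cite{ck}.
We prove everything that we need directly.

In Section~\ref{sec-light}, which is not needed for Theorem~\ref{thm-main}, we also recover its extension
to 4-light graphs~\cite[Theorem~3]{dvorak}. The finer table of thresholds for individual graphs on the roots,
which carries the induction in~\cite[Theorem~4]{dvorak} and is used in the applications cited above, is not needed here, and we do not reprove it.

\section{Preliminaries}

\begin{observation}\label{obs-menger}
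If $K$ is a set of at least five anchored vertices of a 5-rooted graph $G$, then $G$ contains five disjoint paths from $X$ to $K$,
each meeting $K$ only in its last vertex.
\end{observation}
\begin{proof}
Otherwise, by Menger's theorem, a set $T$ of at most four vertices intersects all paths from $X$ to $K$.
The component of $G-T$ containing a vertex of $K\setminus T$ is root-free and its boundary is contained in $T$, so this vertex is not anchored.
\end{proof}

The next lemma is the only place where we build a minor by hand. It is a simple special case of the analysis of neighborhoods in~\cite{dvorak}.

\begin{lemma}\label{lemma-seven}
Let $J$ be a graph with at most seven vertices and minimum degree at least four, and let $Z$ be a set of five of its vertices.
The graph obtained from $J$ by adding a universal vertex $v$ has a $K_5$ minor rooted at $Z$.
\end{lemma}
\begin{proof}
Let $R=V(J)\setminus Z$ and let $M$ be the complement of $J[Z]$. Each vertex of $J$ is non-adjacent to at most $|R|\le 2$ other vertices.
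Hence a vertex of degree $i$ in $M$ has at least $i$ neighbors in $R$, and in particular $i\le 2$.
We start with the vertices of $Z$ as branch sets, so that the edges of $M$ are the adjacencies we have to repair.
Adding $v$ to a branch set repairs all edges of $M$ at its root. Thus it suffices to use $R$
so that the unrepaired edges have a common end.

Suppose that $M$ is a matching. We can assume that it has two edges, and we need to repair one of them.
If $J[R]$ is connected, we add $R$ to an end of either edge. Otherwise $R$ consists of two non-adjacent vertices.
Either of them has at most one non-neighbor in $Z$, and so it is adjacent to both ends of an edge of $M$; we add it to one of these ends.

Hence, we can assume that $M$ has a vertex of degree two, and $|R|=2$. If $M$ has no odd cycle, then it is a subgraph of a path or it is a 4-cycle with an isolated vertex.
In both cases, $M$ has a vertex $z$ of degree two such that the edges of $M-z$ have a common end. Adding $R$ to $z$ repairs both edges at $z$.

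Finally, if $M$ has an odd cycle $C$, then both vertices of $R$ are adjacent to all vertices of $C$.
We add them to two distinct vertices of $C$, chosen non-consecutive if $C$ is a 5-cycle. At most one edge of $M$ stays unrepaired.
\end{proof}

A \emph{counterexample} is a pair $(G,B)$, where $G$ is a 5-rooted graph with no rooted $K_5$ minor and $B$ is a dense set of anchored vertices of $G$.
Suppose for a contradiction that one exists. \emph{Until the end of Section~\ref{sec-deg}, we fix a counterexample $(G,B)$ with $|V(G)|$ minimum, and subject to that with $|B|$ minimum.}
In particular, no proper subset of $B$ is dense.

\begin{observation}\label{obs-sparse}
Every non-empty set $U\subseteq B$ with $|B\setminus U|\ge 5$ meets more than $4|U|$ edges of $G[B]$.
Moreover, $G[B]$ has minimum degree at least five, and $|B|\ge 7$.
\end{observation}
\begin{proof}
The first claim holds since $B\setminus U$ is not dense. By Observation~\ref{obs-menger}, $G[B]$ does not contain $K_5$ as a subgraph, and thus $|B|\ge 6$.
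The first claim now gives the bound on the minimum degree. Since $G[B]$ is not $K_6$, we have $|B|\ge 7$.
\end{proof}

A \emph{fragment} is a root-free set that intersects $B$ and whose boundary has exactly five vertices.
Since the vertices of $B$ are anchored, a root-free set that intersects $B$ cannot have a smaller boundary. For example, $V(G)\setminus X$ is a fragment with boundary $X$.

We only contract edges $uv$ with at least one non-root end, and the new vertex of $G/uv$ is a root if $u$ or $v$ is.
The graph $G/uv$ has no rooted $K_5$ minor, and so by the minimality of $G$, it has no dense set of anchored vertices.

\begin{observation}\label{obs-contract}
Let $uv$ be an edge with a non-root end. If the image of a vertex $y\in B$ is not anchored in $G/uv$, then $y$ belongs to a fragment $Y$ of $G$ with $u,v\in N(Y)$.
\end{observation}
\begin{proof}
Take a root-free set of $G/uv$ that contains the image of $y$ and has a boundary of size at most four, and let $Y$ be its preimage in $G$.
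Since $y$ is anchored in $G$, we have $|N(Y)|\ge 5$. This is only possible if $u,v\in N(Y)$ and $|N(Y)|=5$.
\end{proof}

We now compare two fragments. Whenever we consider an ordered pair $(Y,Y')$ of fragments, we write $S=N(Y)$, $S'=N(Y')$, and
$$\alpha=|Y\cap S'|,\qquad \beta=|S\cap Y'|,\qquad \gamma=|S\cap S'|,\qquad \delta=|S\setminus N[Y']|.$$
Note that $\beta+\gamma+\delta=5$, and that exchanging $Y$ with $Y'$ exchanges $\alpha$ with $\beta$.

\begin{lemma}\label{lemma-cross}
For all fragments $Y$ and $Y'$, the following claims hold.
\begin{itemize}
\item[(a)] We have $\alpha\le\delta$. If $\alpha=\delta$, then $Y\cup Y'$ is a fragment whose boundary contains $S\cap S'$.
\item[(b)] If $Y'\setminus N[Y]$ intersects $B$, then $\alpha\le\beta$.
\item[(c)] The set $Y\cap Y'$ is either disjoint from $B$, or a fragment whose boundary contains $S'\cap N[Y]$.
If $\alpha\le\beta$, then the same holds for $Y\setminus N[Y']$.
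\end{itemize}
\end{lemma}
\begin{proof}
We have the following inclusions, with the size of the right-hand side given in the second column.
\begin{align*}
N(Y\cup Y')&\subseteq (S'\setminus Y)\cup (S\setminus N[Y']) && 5-\alpha+\delta\\
N(Y'\setminus N[Y])&\subseteq (S\cap N[Y'])\cup (S'\setminus N[Y]) && 5-\alpha+\beta\\
N(Y\cap Y')&\subseteq (S'\cap N[Y])\cup (S\cap Y') && 5+\alpha-\delta\\
N(Y\setminus N[Y'])&\subseteq (S'\cap N[Y])\cup (S\setminus N[Y']) && 5+\alpha-\beta
\end{align*}
The four sets whose boundaries appear on the left are root-free. If one of them intersects $B$, then the corresponding size is at least five, and if the size is exactly five, then the inclusion is an equality.
Thus the first line gives (a) and the second one gives (b). Since $\alpha\le\delta$, the last two lines give (c).
\end{proof}

\section{Connectivity}\label{sec-conn}

In this section we show that $B=V(G)$. Suppose that there is a vertex $z\in V(G)\setminus B$, and let a \emph{$z$-fragment} be a fragment whose boundary contains $z$.

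Contracting an edge $zu$ with a non-root end does not identify two vertices of $B$, so the image of $B$ is dense.
Some of its vertices must therefore cease to be anchored, and Observation~\ref{obs-contract} shows that
\begin{equation}\label{eq-zu}
\text{for every such edge $zu$, some $z$-fragment has $u$ in its boundary.}
\end{equation}
At least one $z$-fragment exists. If $z$ is a root, we can take $V(G)\setminus X$. Otherwise $z$ is not isolated,
as $(G-z,B)$ would be a smaller counterexample, and we can use (\ref{eq-zu}).

Two vertices of $B$ are \emph{twins} if they are adjacent and have the same four other neighbors in $B$; thus, they have degree five in $G[B]$.
The boundary of a $z$-fragment $Y$ has at most four vertices in $B$, while $G[B]$ has minimum degree at least five.
Hence $|Y\cap B|\ge 2$, and if $|Y\cap B|=2$, then these two vertices are twins and their other neighbors in $B$ are the vertices of $N(Y)\setminus\{z\}$.

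\begin{lemma}\label{lemma-twins}
If $Y$ is an inclusionwise minimal $z$-fragment, then $Y\cap B$ consists of two twins $p$ and $q$.
Moreover, there is a $z$-fragment $Y'$ with $p,q\in N(Y')$ such that two of the common neighbors of $p$ and $q$ in $B$
belong to $Y'$ and the other two lie outside $N[Y']$.
\end{lemma}
\begin{proof}
Let $u$ be a neighbor of $z$ in $Y$. By (\ref{eq-zu}), there is a $z$-fragment $Y'$ with $u\in N(Y')$. Since $z\in S\cap S'$, we have $\gamma\ge 1$.
By Lemma~\ref{lemma-cross}(c) and the minimality of $Y$, the set $Y\cap Y'$ is disjoint from $B$.

We claim that $\alpha\le\beta$. Otherwise, Lemma~\ref{lemma-cross}(b) gives $Y'\cap B\subseteq S$, and so $\beta\ge 2$.
But then $\delta\ge\alpha\ge 3$ and $\beta+\gamma+\delta\ge 6$, a contradiction.

By Lemma~\ref{lemma-cross}(c) and the minimality of $Y$, the set $Y\setminus N[Y']$ is also disjoint from $B$.
Therefore $Y\cap B\subseteq S'$ and $2\le |Y\cap B|\le\alpha\le\min(\beta,\delta)$. Since $\beta+\delta\le 4$, we get $|Y\cap B|=\beta=\delta=2$, and the lemma follows.
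\end{proof}

\begin{lemma}\label{lemma-all}
We have $B=V(G)$.
\end{lemma}
\begin{proof}
Suppose not, and let $z$ be as above. By Lemma~\ref{lemma-twins}, some $z$-fragment has two twins in its boundary.
Let $W$ be an inclusionwise minimal such $z$-fragment, with twins $p_0,q_0\in N(W)$.
Apply Lemma~\ref{lemma-twins} to a minimal $z$-fragment contained in $W$. We obtain twins $p,q\in W$ and a $z$-fragment $Y'$ with $p,q\in N(Y')$
such that $p$ has neighbors $a,b\in B\cap Y'$ and $c,d\in B\setminus N[Y']$.

We use Lemma~\ref{lemma-cross} for the pair $(W,Y')$. The set $N(Y')\cap N[W]$ contains $z$, $p$, and $q$, and so by the minimality of $W$, it is not contained in the boundary of any fragment properly contained in $W$.
Hence $W\cap Y'$ is disjoint from $B$, and thus $a,b\in N(W)$. Now $\beta\ge 2$ and $\gamma\ge 1$, which gives $\alpha\le\delta\le 2\le\beta$.
Hence $W\setminus N[Y']$ is disjoint from $B$ as well, and thus $c,d\in N(W)$.

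It follows that $N(W)=\{z,a,b,c,d\}$, and so $p$ is adjacent to $p_0$ and $q_0$. The set $\{p,p_0,q_0\}$ is a triangle of vertices of degree five in $G[B]$,
so it meets only $12$ edges of $G[B]$. Moreover $|B|\ge 8$, since $a$ has at least five neighbors in $B$ and is adjacent to neither $c$ nor $d$.
This contradicts Observation~\ref{obs-sparse}.
\end{proof}

\section{Degrees of vertices}\label{sec-deg}

From now on, all vertices of $G$ are anchored and have degree at least five. Since there are five roots, Observation~\ref{obs-sparse} shows that
\begin{equation}\label{eq-sparse}
\text{every non-empty root-free set $U$ meets more than $4|U|$ edges.}
\end{equation}
In particular,
\begin{equation}\label{eq-triangle}
\text{no three non-root vertices of degree five form a triangle.}
\end{equation}
Moreover, if $Y$ is a fragment and $z\in N(Y)$ is not a root, then $Y\cup\{z\}$ has a boundary of size at least five. Thus,
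\begin{equation}\label{eq-out}
\text{each non-root vertex of $N(Y)$ has a neighbor outside $N[Y]$.}
\end{equation}
We call a fragment \emph{big} if it has at least two vertices, and a \emph{pair} if it has exactly two.
An edge is \emph{thin} if it has a non-root end and lies in at most three triangles.

\begin{lemma}\label{lemma-block}
For every thin edge $uv$, some big fragment contains $u$ and $v$ in its boundary.
\end{lemma}
\begin{proof}
Suppose not. The contraction of $uv$ loses one vertex and at most four edges, so the vertex set of $G/uv$ is dense.
Let $L$ be the set of vertices that are not anchored in $G/uv$. By Observation~\ref{obs-contract}, each $y\in L$ belongs to a fragment of $G$
with $u$ and $v$ in its boundary. This fragment is $\{y\}$, and so $y$ has degree four in $G/uv$.
Consequently $V(G/uv)\setminus L$, which contains the five roots, is a dense set of anchored vertices of $G/uv$. This contradicts the minimality of $G$.
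\end{proof}

\begin{lemma}\label{lemma-thin}
Every non-root vertex of degree at most seven is incident with a thin edge, and every big fragment is met by a thin edge.
\end{lemma}
\begin{proof}
Suppose that a non-root vertex $v$ of degree at most seven is incident with no thin edge. Then $G[N(v)]$ has minimum degree at least four.
By Observation~\ref{obs-menger}, there are five disjoint paths from $X$ to $N(v)$ that meet $N(v)$ only in their last vertices, and hence avoid $v$.
By Lemma~\ref{lemma-seven}, $G[N[v]]$ has a $K_5$ minor rooted at these last vertices. Together with the paths, it gives a rooted $K_5$ minor of $G$, a contradiction.

Suppose now that no thin edge meets a big fragment $Y$, and let $J=G[N[Y]]$. By the first part, all vertices of $Y$ have degree at least eight.
Let $s$ be a vertex of $N(Y)$ whose degree $k$ in $J$ is smallest. An edge from $s$ to $Y$ lies in at least four triangles, all contained in $J$, and so $k\ge 5$.
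Therefore,
$$|E(J-s)|\ge \tfrac{1}{2}(8|Y|+5k)-k>4|Y|+6=4|V(J-s)|-10.$$
Thus $V(J-s)$ is a dense proper subset of $B$, a contradiction.
\end{proof}

We will apply Lemma~\ref{lemma-block} to thin edges that meet a smallest fragment of some kind. The following variant of Mader's atom lemma~\cite{mader88} describes the outcome.

\begin{lemma}\label{lemma-atom}
Let $Z\subseteq V(G)$, and let $Y$ be a smallest big fragment with $Z\subseteq N(Y)$. Let $Y'$ be a big fragment with $Z\subseteq N(Y')$ and $Y\cap N(Y')\neq\emptyset$.
Then $\alpha\le\min(\beta,\delta)$, and so $2\alpha+\gamma\le 5$. Moreover, every vertex of $Y\setminus S'$ has degree five and is adjacent to all vertices of $S'\cap N[Y]$.
\end{lemma}
\begin{proof}
If $\beta<\alpha$, then $Y'\subseteq N[Y]$ by Lemma~\ref{lemma-cross}(b), and thus
$$|Y'|=|Y\cap Y'|+\beta<|Y\cap Y'|+\alpha\le |Y|,$$
contrary to the choice of $Y$. Hence $\alpha\le\beta$, and $\alpha\le\delta$ by Lemma~\ref{lemma-cross}(a).
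By Lemma~\ref{lemma-cross}(c), each of the sets $Y\cap Y'$ and $Y\setminus N[Y']$ is empty or is a fragment whose boundary contains $S'\cap N[Y]\supseteq Z$.
Such a fragment is smaller than $Y$, and so it consists of a single vertex.
\end{proof}

\begin{lemma}\label{lemma-pair}
Every pair consists of two adjacent vertices of degree five.
\end{lemma}
\begin{proof}
Let $P=\{z,z'\}$ be a pair. If each of $z$ and $z'$ has a non-neighbor in $N(P)$, then the claim follows since the minimum degree is at least five.
Hence, suppose for a contradiction that $z'$ is adjacent to all vertices of $N(P)$, so that $N(z)\subseteq N[z']$.

Consider any fragment $Y$ with $z\in N(Y)$. The vertex $z$ has a neighbor in $Y$ and, by (\ref{eq-out}), a neighbor outside $N[Y]$.
Both of them belong to $N[z']$, and thus $z'\in N(Y)$. By Lemma~\ref{lemma-cross}(a) for $(P,Y)$, at least two vertices of $N(P)$ lie outside $N[Y]$.
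So $z$ has at most four neighbors in $N[Y]$, and every edge from $z$ to $Y$ is thin.

Since $z$ has degree at most six, Lemmas~\ref{lemma-thin} and~\ref{lemma-block} give a big fragment $Y$ with $z\in N(Y)$; choose a smallest one.
Let $u$ be any neighbor of $z$ in $Y$. Lemma~\ref{lemma-block} gives a big fragment $Y'$ with $z,u\in N(Y')$, and we apply Lemma~\ref{lemma-atom} with $Z=\{z\}$.
By the previous paragraph, $z,z'\in S\cap S'$. Hence $\gamma\ge 2$ and $\alpha=1$, and every vertex $y\in Y\setminus\{u\}$ has degree five and is adjacent to $u$, $z$, and $z'$.
Fix one such vertex $y$. The same argument with $y$ in place of $u$ shows that $u$ also has degree five and is adjacent to $z$ and $z'$.

At most $11$ edges meet $P$, and exactly five further edges meet $\{u,y\}$. Thus at most $16$ edges meet the root-free set $\{z,z',u,y\}$, contradicting (\ref{eq-sparse}).
\end{proof}

\begin{corollary}\label{cor-five}
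Some non-root vertex has degree five.
\end{corollary}
\begin{proof}
Since $|V(G)|\ge 7$, the fragment $V(G)\setminus X$ is big. Let $Y$ be a smallest big fragment.
By Lemmas~\ref{lemma-thin} and~\ref{lemma-block}, the boundary $S'$ of some big fragment intersects $Y$.
By Lemma~\ref{lemma-atom} with $Z=\emptyset$, either $Y$ contains a vertex of degree five, or $Y\subseteq S'$ and $|Y|=\alpha\le 2$.
In the latter case, Lemma~\ref{lemma-pair} applies.
\end{proof}

\begin{lemma}\label{lemma-next}
Every non-root vertex $z$ of degree five has a neighbor $u$ such that $u$ belongs to a pair, but $\{z,u\}$ is not a pair.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lemma-thin} and~\ref{lemma-block}, there is a big fragment $Y$ with $z\in N(Y)$; choose a smallest one.
Let $u$ be a neighbor of $z$ in $Y$, of degree five if possible. By (\ref{eq-out}), $z$ has at most four neighbors in $N[Y]$, and so the edge $zu$ is thin.
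Let $Y'$ be a big fragment with $z,u\in N(Y')$, and apply Lemma~\ref{lemma-atom} with $Z=\{z\}$.

A vertex of $Y\setminus S'$ would have degree five and be adjacent to $z$ and $u$. Then $u$ would have degree five by its choice, contradicting (\ref{eq-triangle}).
Hence $Y\subseteq S'$, and thus $|Y|=\alpha=\beta=\delta=2$. In particular $Y=\{u,q\}$ is a pair, and $u$ and $q$ are adjacent vertices of degree five by Lemma~\ref{lemma-pair}.
By (\ref{eq-triangle}), $q$ is not adjacent to $z$, and so it is adjacent to the other four vertices of $S$.

If $Y'\subseteq N[Y]$, then $Y'=S\cap Y'$ is a pair. By Lemma~\ref{lemma-pair}, it forms with $q$ a triangle that contradicts (\ref{eq-triangle}).
So $Y'\setminus N[Y]$ is non-empty. Since $\alpha=\beta$, Lemma~\ref{lemma-cross}(c) for $(Y',Y)$ shows that $z$ has a neighbor in $Y'\setminus N[Y]$.
Since $\alpha=\delta$, Lemma~\ref{lemma-cross}(a) and (\ref{eq-out}) show that $z$ also has a neighbor outside $N[Y\cup Y']$.
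These are two distinct vertices outside $N[Y]$, while the four neighbors of $u$ other than $z$ belong to $N[Y]$.
Therefore $|N(\{z,u\})|\ge 6$, and $\{z,u\}$ is not a pair.
\end{proof}

We are ready to finish the argument.

\begin{proof}[Proof of Theorem~\ref{thm-anchored}]
Let $U$ be the union of all pairs of the minimal counterexample. This set is root-free, and it is non-empty by Corollary~\ref{cor-five} and Lemma~\ref{lemma-next}.
By Lemma~\ref{lemma-pair}, every vertex $z\in U$ has degree five and has a neighbor with which it forms a pair.
By Lemma~\ref{lemma-next}, it has a second neighbor in $U$. Hence $G[U]$ has at least $|U|$ edges, and so at most $5|U|-|U|=4|U|$ edges of $G$ meet $U$.
This contradicts (\ref{eq-sparse}).
\end{proof}

\section{Light graphs}\label{sec-light}

Let us call a root-free set $Y$ \emph{small} if $|N(Y)|\le 4$. In the terminology of~\cite{dvorak}, a 5-rooted graph is \emph{4-light}
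if every small set $Y$ meets at most $4|Y|$ edges. Theorem~\ref{thm-anchored} implies the version of Theorem~\ref{thm-main} for such graphs.

\begin{corollary}[{Dvořák~\cite[Theorem~3]{dvorak}}]\label{cor-light}
Every 4-light 5-rooted graph $G$ with $n$ vertices and at least $4n-10$ edges has a rooted $K_5$ minor.
\end{corollary}
\begin{proof}
For a root-free set $D$, let $C(D)$ be the largest set $C$ such that $X\subseteq C\subseteq V(G)\setminus D$ and each non-root vertex of $C$ has at least five neighbors in $C$.
It is obtained from $V(G)\setminus D$ by repeatedly removing non-root vertices with at most four remaining neighbors.
Call $D$ \emph{admissible} if the vertex set of each component of $G[D]$ is small; for example, the empty set is admissible.
An admissible set $D$ meets at most $4|D|$ edges, and so $C(D)$ is dense.
Choose an admissible set $D$ with $B=C(D)$ smallest possible. By Theorem~\ref{thm-anchored}, it suffices to show that all vertices of $B$ are anchored.

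Suppose not. Let $Y$ be an inclusionwise minimal small set that intersects $B$, and let $D'=Y\cup (D\setminus N[Y])$.
Consider the vertex set $Z$ of any component of $G[D]$ that intersects $N[Y]$, and let
$$P=(N(Y)\setminus Z)\cup (Y\cap N(Z)),\qquad Q=(N(Z)\setminus Y)\cup (Z\cap N(Y)).$$
Then $N(Y\setminus N[Z])\subseteq P$, $N(Z\setminus N[Y])\subseteq Q$, and $|P|+|Q|=|N(Y)|+|N(Z)|\le 8$.
If $|P|\le 4$, then $Y\setminus N[Z]$ is a small proper subset of $Y$, and so it is disjoint from $B$. Hence $B\cap N[Y]\subseteq P$,
which is impossible, since a vertex of $Y\cap B$ has at least five neighbors in $B$.
Therefore $|Q|\le 3$. Thus $Z\setminus N[Y]$ is small, and since $N[Z]\setminus D'\subseteq Q$, no vertex of $Z$ belongs to $C(D')$.

The other components of $G[D]$ are also components of $G[D']$. It follows that $D'$ is admissible and that $C(D')$ is disjoint from $D\cup Y$.
Hence $C(D')\subseteq B\setminus Y$, contradicting the choice of $D$.
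\end{proof}

\end{document}
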